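\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\mass}{mass}

\begin{document}

\title[The relative Corr\'adi--Hajnal theorem for odd cycles]{The relative Corr\'adi--Hajnal theorem for odd cycles in sparse pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local resilience of sparse pseudorandom graphs with respect to tilings by odd cycles. Let $\Gamma$ be an $(n,d,\lambda)$-graph and let $G$ be a spanning subgraph of minimum degree at least $(\frac{k+1}{2k+1}+\eps)d$. We show that $G$ has a $C_{2k+1}$-factor if $k\ge2$, $2k+1$ divides $n$, and $\lambda^{2k-2}\ll d^{2k-1}/n$.

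Under the weaker assumption $\lambda^{2k-1}\ll d^{2k}/n$, which is needed to guarantee even one copy of $C_{2k+1}$ in $\Gamma$, we show for every $k\geq1$ that disjoint copies of $C_{2k+1}$ in $G$ cover all but $O(1+\lambda^{4k-2}n^3/d^{4k})=o(n)$ vertices. In both results the degree condition is asymptotically best possible and the eigenvalue condition is best possible up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Which minimum degree theorems remain true when the complete graph is replaced by a sparse random or pseudorandom host? Sudakov and Vu~\cite{SV} began the systematic study of this question under the name of \emph{local resilience}. Our hosts are the \emph{$(n,d,\lambda)$-graphs}, that is, the $d$-regular graphs on $n$ vertices in which every adjacency eigenvalue except the largest has absolute value at most $\lambda$. We write $p=d/n$.

A \emph{$C_\ell$-factor} is a collection of disjoint $\ell$-cycles that covers every vertex. Corr\'adi and Hajnal~\cite{CH} proved that minimum degree $2n/3$ forces a triangle factor when $3\mid n$. For $C_{2k+1}$ the corresponding degree is $\frac{k+1}{2k+1}n$. This is a case of El-Zahar's conjecture~\cite{EZ}, which Abbasi~\cite{Ab} proved for large $n$. Analogues in random graphs were obtained by Balogh, Lee, and Samotij~\cite{BLSa} and by Nenadov and \v{S}kori\'c~\cite{NS}.

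Less is known in $(n,d,\lambda)$-graphs. Morris~\cite{Mo}, improving on Nenadov~\cite{Ne}, proved the conjecture of Krivelevich, Sudakov, and Szab\'o~\cite{KSS} that $\lambda\ll d^2/n$ forces a triangle factor in the host itself (see~\cite{HKMP} for other $2$-factors). For subgraphs, the sparse bandwidth theorem of Allen, B\"ottcher, Ehrenm\"uller, and Taraz~\cite{ABET} gives a $C_{2k+1}$-factor for $k\ge2$ if the minimum degree is at least $(\frac23+\eps)d$ and $\lambda\ll p^4n$. Our first result gives the optimal form of both conditions.

\begin{theorem}\label{thm:exact}
For every $k\ge2$ and $\eps>0$ there are $\eta>0$ and $n_0$ with the following property. Let $n\ge n_0$ be divisible by $2k+1$ and let $\Gamma$ be an $(n,d,\lambda)$-graph with $\lambda^{2k-2}\le\eta d^{2k-1}/n$. Then every spanning subgraph $G\subseteq\Gamma$ with $\delta(G)\ge(\frac{k+1}{2k+1}+\eps)d$ has a $C_{2k+1}$-factor.
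\end{theorem}

If $\lambda=O(\sqrt d)$, this applies as soon as $d\ge Cn^{1/k}$. For smaller degrees, deleting a few edges at each vertex may leave some vertex in no copy of $C_{2k+1}$, so the eigenvalue condition is tight (see Proposition~\ref{prop:sharp}).

One may still hope to cover almost all vertices. The natural limit for this is $\lambda^{2k-1}\ll d^{2k}/n$, because Alon~\cite{Al} and Alon and Kahale~\cite{AK} constructed $C_{2k+1}$-free graphs with $\lambda^{2k-1}=\Theta(d^{2k}/n)$. Our second result reaches this limit.

\begin{theorem}\label{thm:almost}
For every $k\ge1$ and $\eps>0$ there are $\eta,C>0$ and $n_0$ with the following property. Let $n\ge n_0$ and let $\Gamma$ be an $(n,d,\lambda)$-graph with $\lambda^{2k-1}\le\eta d^{2k}/n$. Then every spanning subgraph $G\subseteq\Gamma$ with $\delta(G)\ge(\frac{k+1}{2k+1}+\eps)d$ contains disjoint copies of $C_{2k+1}$ that cover all but at most
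\[
C\Big(\frac{\lambda^{2k-1}n}{d^{2k}}\Big)^2n+2k
\]
vertices.
\end{theorem}

The constant $\frac{k+1}{2k+1}$ cannot be lowered in either theorem. To see this, delete the edges inside a random set of $(\frac k{2k+1}+\eps)n$ vertices. Every remaining $C_{2k+1}$ has at most $k$ vertices in that set.

The counting lemma of Conlon, Fox, and Zhao~\cite{CFZ} and the tiling theorem of Koml\'os~\cite{Ko} give a tiling that misses $o(n)$ vertices, but they require $\lambda\ll p^3n$ for $k=1$ and $\lambda^{2k-2}\ll d^{2k-1}/n$ for $k\ge2$. For triangles, the result of~\cite{ABET} leaves $O(p^{-6}\lambda^2/n)$ vertices uncovered when $\lambda\ll p^4n$. Allen, B\"ottcher, Skokan, and Stein~\cite{ABSS} suggested that this quantity could be reduced to $O(p^{-4}\lambda^2/n)$. Theorem~\ref{thm:almost} achieves their bound for triangle tilings in $(n,d,\lambda)$-graphs, in the whole range $\lambda\ll p^2n$. We do not know whether the number of uncovered vertices in Theorem~\ref{thm:almost} is optimal.

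Our starting point is the proof by Berger, Lee, and Schacht~\cite{BLS} of the Erd\H{o}s--Stone theorem for odd cycles in the Alon--Kahale range. They observed that odd cycles can be counted as long as one edge ranges over all of $\Gamma$, with an error controlled by even cycles. They then used a cancellation, going back to Goodman~\cite{Go} and Sidorenko, after which only counts of this kind remain. We use the first idea to show that the graph of complementary arcs of cycles expands, which yields absorbers of logarithmic size. A local form of the second idea takes the place of a counting lemma when we rule out space and divisibility obstructions.

The framework is the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}, with a simple template in the spirit of Montgomery~\cite{Mon}. Our ladders generalise the chains of $K_4^-$ used by Krivelevich~\cite{Kr} and Nenadov~\cite{Ne}, and we follow~\cite{Ne} in using Haxell's theorem. The partition into linked classes and the way these are merged come from the lattice method~\cite{Han,KM,LM}. Fractional factors were rounded in a similar way in~\cite{HKP,KSS}.

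\section{Preliminaries}

Throughout, $\ell=2k+1$ and $\Gamma$ is an $(n,d,\lambda)$-graph on $V$. We put
\[
\nu=\lambda/d,\qquad \zeta=\nu^{2k-1}/p,\qquad \xi=\nu+\zeta,
\]
and we always assume $\zeta\le\eta$. In every statement, $\eta$ is sufficiently small and $n$ is sufficiently large in terms of $k$ and the other constants in that statement. In particular, $\xi$ is as small as we wish. Implicit constants never depend on $\eta$ or $n$.

If $d\le n/2$, then $nd=\operatorname{tr}A_\Gamma^2\le d^2+n\lambda^2$ gives $\nu^2d\ge1/2$. Together with $\zeta\le\eta$ this implies $d\ge n^{2/\ell}$, which also holds if $d>n/2$.

Let $P=A_\Gamma/d$ and $E=P-J/n$, where $J$ is the all-ones matrix. Then $\|E\|\le\nu$, and the rows of $E$ have Euclidean norm at most $d^{-1/2}$. Hence $P^a(x,x)\le1/n+\nu^{a-2}/d$ for $a\ge2$. In particular, for $j\ge1$,
\begin{equation}\label{eq:even}
\sum_yP^j(x,y)^2=P^{2j}(x,x)\le h_j:=\frac1n+\frac{\nu^{2j-2}}d .
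\end{equation}
Note that $\nu h_k=\xi/n$ and $h_{k+1}\le2/n$.

We shall use two simple facts. First, for $S\subseteq V$ we have $\|E1_S\|^2\le\nu^2n$, so
\begin{equation}\label{eq:typical}
\deg_\Gamma(x,S)=(|S|/n\pm\beta)d\quad\text{for all but at most $\nu^2n/\beta^2$ vertices $x$.}
\end{equation}
Second, suppose that at least $\beta nd$ pairs in $X\times Y$ are edges of $G\subseteq\Gamma$. By repeatedly deleting vertices of small degree we find $X'\subseteq X$ and $Y'\subseteq Y$ of size at least $\beta n/2$ such that every vertex of either set has at least $\beta d/4$ neighbours in the other. We call $(X',Y')$ a \emph{core} of $(X,Y)$.

A set $\PP$ of $j$-edge walks in $\Gamma$ has \emph{measure} $\mu(\PP)=|\PP|/(nd^j)$. For each $j$ this is a probability measure. A \emph{circuit} is a sequence $(v_0,\dots,v_{2k})$ in which cyclically consecutive vertices are adjacent. It \emph{starts} at $v_0$, and it is a \emph{cycle} if its vertices are distinct. A set $\mathcal C$ of circuits has $\mass(\mathcal C)=|\mathcal C|/d^\ell$. The following is a rooted form of the estimate in~\cite{BLS}.

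\begin{lemma}\label{lem:open}
Let $L$ and $R$ be sets of $k$-edge walks from a vertex $x$. Let $d^ka(y)$ and $d^kb(y)$ be the numbers of walks in $L$ and $R$, respectively, that end at $y$. The circuits with $(v_0,v_1,\dots,v_k)\in L$ and $(v_0,v_{2k},\dots,v_{k+1})\in R$ have mass
\[
\frac{|L||R|}{nd^{2k}}\pm\nu\|a\|\|b\|,\qquad\text{and}\qquad\nu\|a\|\|b\|\le\frac\xi n.
\]
\end{lemma}
\begin{proof}
The mass is $a^TPb=a^TJb/n+a^TEb$. Since $0\le a,b\le P^k(x,\cdot)$, we have $\|a\|\|b\|\le h_k$ by~\eqref{eq:even}.
\end{proof}

Call a circuit \emph{tame} if $P^{k+1}(v_0,v_k)$ and $P^{k+1}(v_0,v_{k+1})$ are both at most $2/n$. Let $Q=\frac1k\sum_{j=1}^kP^j$, and write $Q(x,F)=\sum_{y\in F}Q(x,y)$. The entries of $Q$ are at most $1/d$, and $\|Q-J/n\|\le\nu$. Also $\deg_\Gamma(x,F)\le kdQ(x,F)$.

\begin{lemma}\label{lem:tame}
Let $x\in V$ and $F\subseteq V$. Among the circuits that start at $x$,
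\begin{enumerate}[label=\upshape(\roman*)]
\item those that are not tame cycles have mass $O(\xi+1/d)/n$, and
\item the tame ones with $v_j\in F$ for some $j\ne0$ have mass at most $4kQ(x,F)/n$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P^{k+1}(x,y)>2/n$, then $P^{k+1}(x,y)\le2E^{k+1}(x,y)$. So the circuits that are not tame have mass at most
\[
4\sum_yP^k(x,y)|E^{k+1}(x,y)|\le4\nu h_k=4\xi/n.
\]
The circuits with $v_i=v_{i+a}$ have mass at most $P^{\ell-a}(x,x)\max_zP^a(z,z)$. This is zero unless $2\le a\le\ell-2$, and then it is at most $(3/d+n\nu^{2k-3}/d^2)/n$. The term $n\nu^{2k-3}/d^2$ is at most $2\zeta$ if $d\le n/2$ and at most $2/d$ otherwise. This proves~(i).

For $1\le j\le k$, choose $v_1,\dots,v_k$ first and then close the circuit. This shows that the tame circuits with $v_j\in F$ have mass at most $2P^j(x,F)/n$. The positions $j>k$ are symmetric, and (ii) follows.
\end{proof}

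For a family $\HH$ of tame cycles, let $c_\HH(x,S)$ be $n$ times the mass of the members that start at $x$ and have all their other vertices in $S$. We write $c_G$ when $\HH$ consists of all tame cycles of $G$. By Lemma~\ref{lem:tame},
\begin{equation}\label{eq:avoid}
c_\HH(x,S\setminus F)\ge c_\HH(x,S)-4kQ(x,F)\ge c_\HH(x,S)-4k|F|/d.
\end{equation}
If $|T|=\sigma n$, then
\begin{equation}\label{eq:small}
\sum_{x\in T}Q(x,T)\le|T|\min\{\sigma+\nu,\ \sigma/p\}\le2\sigma^{1/(2k)}|T|.
\end{equation}
Indeed, either $p\ge\sigma^{1-1/(2k)}$ or $\nu\le p^{1/(2k-1)}\le\sigma^{1/(2k)}$.

\begin{lemma}\label{lem:closure}
Let $\tau>0$. To every $F\subseteq V$ with $|F|\le\tau n/4$ one can assign a set $\partial F$ with $|\partial F|\le\nu|F|$ such that $Q(x,F\cup\partial F)<\tau$ for all $x\notin\partial F$. Moreover, $\partial F=\emptyset$ if $|F|<\tau d$.
\end{lemma}
\begin{proof}
Start with $B=\emptyset$. As long as some $x\notin B$ has $Q(x,F\cup B)\ge\tau$, add it to $B$. Let $\partial F$ be the final set. Nothing is added if $|F|<\tau d$. At any time when $|B|\le|F|$,
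\[
\tau|B|\le\sum_{x\in B}Q(x,F\cup B)\le\frac\tau2|B|+\nu\sqrt{2|B||F|},
\]
so $|B|\le8\nu^2|F|/\tau^2\le\nu|F|$. Thus $|B|$ never exceeds $\nu|F|$.
\end{proof}

Since $\nu^{2k-1}n\le d$, applying $\partial$ to such a set $2k$ times gives the empty set.

We close this section with three standard tools. The first is Haxell's theorem~\cite{Hax}.

\begin{lemma}\label{lem:haxell}
Let $(\mathcal F_i)_{i\in I_0}$ be finitely many families of sets of size at most $L$. Suppose that for every nonempty $I\subseteq I_0$ and every set $F$ with $|F|\le2L|I|$, some member of $\bigcup_{i\in I}\mathcal F_i$ is disjoint from $F$. Then one can choose pairwise disjoint sets, one from each $\mathcal F_i$.
\end{lemma}

\begin{lemma}\label{lem:nibble}
For every $b>0$ there is $b'>0$ such that the following holds. Suppose that the edges of an $\ell$-uniform hypergraph on at most $n$ vertices have nonnegative weights, with total $1$ at each vertex and at most $n^{-b}$ at each pair. Then some matching covers all but at most $n^{1-b'}$ vertices.
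\end{lemma}
\begin{proof}
By a theorem of Molloy and Reed~\cite{MR}, if $\Delta$ is large, then an $\ell$-uniform hypergraph with degrees at most $\Delta$ and codegrees at most $\Delta^{1/2}$ is a union of at most $\Delta+\Delta^{1-1/(3\ell)}$ matchings. Let $D=n^b$ and keep each edge independently with probability $D$ times its weight. By Chernoff's inequality, we may assume that all degrees are $D\pm D^{2/3}$ and all codegrees are at most $D^{1/2}$. Apply the theorem and take the largest matching.
\end{proof}

\begin{lemma}\label{lem:random}
Let $\gamma>0$. Suppose that subsets of $V$ of size at most $\ell$ carry nonnegative weights, with total $D\ge\gamma$ and with total at most $n^{-1/(2\ell)}$ at each vertex. Let $R$ contain each vertex independently with probability $\rho\ge(\log n)^{-6k}$. With probability $1-n^{-\omega(1)}$, the sets inside $R$ have total weight at least $\rho^\ell D/2$.
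\end{lemma}
\begin{proof}
The expected weight is at least $\rho^\ell D$, and the squared influences of the vertices sum to at most $\ell Dn^{-1/(2\ell)}$. Apply the bounded differences inequality.
\end{proof}

\section{Counting odd cycles by cancellation}

Call a nonempty, not necessarily spanning, subgraph $G\subseteq\Gamma$ an \emph{$\eps$-Dirac subgraph} if $\delta(G)\ge(\frac{k+1}\ell+\eps)d$. Both main theorems follow from the next statement, which we prove in Section~\ref{sec:main}. It says that vertices in few cycles are the only obstruction to a factor.

\begin{theorem}\label{thm:general}
Let $0<\eps<1/10$ and let $G$ be an $\eps$-Dirac subgraph whose order is divisible by $\ell$ and is at least $(1-\eps/10)n$. If every vertex of $G$ lies in at least $\eps d^\ell/n$ copies of $C_\ell$ in $G$, then $G$ has a $C_\ell$-factor.
\end{theorem}

To apply it we bound the number of such vertices. Let $c_0=4^{-k}/\ell$.

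\begin{lemma}\label{lem:rooted}
Let $G$ be a $0$-Dirac subgraph and let $X\subseteq V(G)$ have size $\sigma n$. The circuits of $G$ that start in $X$ have mass at least $(c_0-2\xi)\sigma-r$, where $r\le\xi\sqrt\sigma$. If $k\ge2$, then also $r\le\sigma(2\nu^2+2\nu^{2k-2}/p)^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:almost}]
Both hypotheses imply $\zeta\le\eta$. Let $X$ be the set of vertices with $c_G(x,V)<c_0/2$, and let $|X|=\sigma n$. Lemmas~\ref{lem:tame}(i) and~\ref{lem:rooted} give $r\ge c_0\sigma/4$. Hence $\sigma\le16\xi^2/c_0^2$. Moreover, there is $\eta_1=\eta_1(k)>0$ such that $X=\emptyset$ whenever $k\ge2$ and $\nu^{2k-2}\le\eta_1p$. In all other cases $\nu=O(\zeta)$. So $|X|=O(\zeta^2n)$ always holds, and $X=\emptyset$ in the setting of Theorem~\ref{thm:exact}.

Apply Lemma~\ref{lem:closure} with $\tau=\min\{\eps,c_0\}/(32k)$. Delete $X\cup\partial X$ and then the fewest further vertices, at most $2k$, that make the order divisible by $\ell$. The remaining graph $G'$ is $\eps/2$-Dirac. By~\eqref{eq:avoid}, each of its vertices has $c_{G'}(x,V)\ge c_0/4$, and so lies in at least $c_0d^\ell/(8n)$ copies of $C_\ell$. By Theorem~\ref{thm:general}, $G'$ has a $C_\ell$-factor.
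\end{proof}

Lemma~\ref{lem:open} cannot count circuits of $G$ directly, as it needs one edge to be unrestricted. The next lemma gets around this by cancellation at a single vertex.

\begin{lemma}\label{lem:cancel}
Let $G\subseteq\Gamma$ and $Z,S_1,\dots,S_{2k}\subseteq V$. Let $\PP$ be the set of walks $(v_1,\dots,v_{2k})$ in $G$ with $v_i\in S_i$ for all $i$. Suppose that every walk in $\PP$ satisfies
\[
\deg_G(v_1,Z)+\deg_G(v_{2k},Z)-\deg_\Gamma(v_1,Z)\ge\beta d.
\]
Then the circuits of $G$ in $Z\times S_1\times\dots\times S_{2k}$ have mass at least $\beta\mu(\PP)-3\xi$.
\end{lemma}
\begin{proof}
Let $g$ and $\gamma$ indicate whether $v_0v_1$ is an edge of $G$ and of $\Gamma$, respectively. Define $g'$ and $\gamma'$ in the same way for $v_{2k}v_0$. Since $(\gamma-g)(\gamma'-g')\ge0$,
\begin{equation}\label{eq:cancel}
gg'\ge g\gamma'-\gamma\gamma'+\gamma g'.
\end{equation}
Sum this over $v_0\in Z$ and over $\PP$, and divide by $d^\ell$. In the first two terms on the right, the edge $v_{2k}v_0$ ranges over $\Gamma$, and we apply Lemma~\ref{lem:open} for each choice of the opposite vertex $v_k$. In the third term the edge $v_0v_1$ ranges over $\Gamma$, and we apply it for each choice of $v_{k+1}$. Each of the three terms has total error at most $\xi$, and the main terms add up to
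\[
\frac1{nd^{2k}}\sum_{\PP}\big(\deg_G(v_1,Z)-\deg_\Gamma(v_1,Z)+\deg_G(v_{2k},Z)\big)\ge\beta\mu(\PP).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
By rotation, we may count the circuits with $v_k\in X$. Follow the previous proof with $S_k=X$, all other sets equal to $V$, and $\beta=1/\ell$. Since $\mu(\PP)\ge4^{-k}\sigma$, the main term is at least $c_0\sigma$. The first two terms of~\eqref{eq:cancel} are rooted in $X$, so each has error at most $\xi\sigma$. Let $r$ be the absolute value of the error in the third term.

For the root $v_{k+1}=u$, the vector $a_u$ of the half that passes through $X$ satisfies $0\le a_u\le\sum_{x\in X}P(u,x)P^{k-1}(x,\cdot)$. Therefore
\[
\sum_u\|a_u\|^2\le\sum_{x,x'\in X}P^2(x,x')P^{2k-2}(x,x')\le|X|h_k.
\]
By the Cauchy--Schwarz inequality, $r\le\nu(|X|h_k)^{1/2}(nh_k)^{1/2}=\xi\sqrt\sigma$.

Alternatively, group the same sum according to $v_k=x$. This gives $r=|\sum_{x\in X}a_x^TEb_x|$ with $0\le a_x\le P^{k-1}(x,\cdot)$ and $0\le b_x\le P^{k+1}(x,\cdot)$. For $k\ge2$ we obtain $r\le|X|\nu(h_{k-1}h_{k+1})^{1/2}$, which implies the second bound.
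\end{proof}

The next consequence of Lemma~\ref{lem:cancel} is where the constant $\frac{k+1}{2k+1}$ comes from.

\begin{lemma}\label{lem:space}
For $\eps,s>0$ there is $\beta>0$ such that the following holds. Let $G$ be $\eps$-Dirac and let $X,Y,Z\subseteq V(G)$ satisfy
\[
|X|\ge sn,\qquad|Y|\ge\Big(\frac k\ell-\frac\eps2\Big)n,\qquad|Z|\ge\Big(\frac{2k}\ell-\frac\eps2\Big)n.
\]
Then the circuits of $G$ in $Z\times(X\times Y)^k$ have mass at least $\beta$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:typical} to $V\setminus Y$ and $V\setminus Z$. All but $O(\nu^2n)$ vertices of $G$ satisfy $\deg_G(v,Y)\ge\eps d/4$ and $\deg_G(v,Z)\ge kd/\ell$. Let $X'$ and $Y'$ consist of these vertices in $X$ and $Y$. There are $\Omega(nd)$ edges of $G$ from $X'$ to $Y'$. Passing to a core shows that the walks of $G$ in $(X'\times Y')^k$ have measure $\Omega(1)$. Finally, $\deg_\Gamma(v,Z)-\deg_G(v,Z)\le(k/\ell-\eps)d$ for all $v\in V(G)$, so Lemma~\ref{lem:cancel} applies with $\eps$ in place of $\beta$.
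\end{proof}

We finish the section by showing that Theorem~\ref{thm:exact} is sharp. For triangles in random graphs, this kind of obstruction appears in the work of Huang, Lee, and Sudakov~\cite{HLS}.

\begin{proposition}\label{prop:sharp}
For $k\ge2$ and $0<\eps<1$ there is $C$ such that, for infinitely many $n$ divisible by $\ell$, some $(n,d,\lambda)$-graph with $\lambda^{2k-2}\le Cd^{2k-1}/n$ has a spanning subgraph of minimum degree at least $(1-\eps)d$ with no $C_\ell$-factor.
\end{proposition}
\begin{proof}
Let $d$ be large and even. Let $T$ be the rooted tree whose leaves are all at depth $k$ and whose other vertices have degree $d$. It has an even number of leaves, at most $d^k$. Take an $(N,d,O(\sqrt d))$-graph $\Gamma_0$ with $N=10d^k/\eps+O(1)$. A random regular graph has this property with high probability~\cite{CGJ}.

A random choice gives a set of at least $\eps N/4$ vertices in which no vertex of $\Gamma_0$ has more than $\eps d$ neighbours. Independent sets in $\Gamma_0$ have size $o(N)$, so this set contains a matching with as many vertices as $T$ has leaves. Delete the edges of the matching and identify its vertices with the leaves of $T$. The resulting graph is $d$-regular, and we choose $N$ so that its order $n$ is divisible by $\ell$. Its adjacency matrix differs from that of $\Gamma_0$, padded with zeros, by a matrix of norm at most $2\sqrt d+1$. By Weyl's inequalities, $\lambda=O(\sqrt d)$, and so $\lambda^{2k-2}=O(d^{2k-1}/n)$. After we delete all edges between leaves of $T$, the root lies in no $C_\ell$.
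\end{proof}

\section{Exchanging vertices in Dirac subgraphs}

For distinct vertices $u,v$ of $G$, a \emph{$u$--$v$ switch} is a set $S\subseteq V(G)\setminus\{u,v\}$ such that both $G[S\cup\{u\}]$ and $G[S\cup\{v\}]$ have $C_\ell$-factors. Switches can be combined in two ways. In each, the given switches must be disjoint from one another and from the named vertices.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} A $u$--$z$ switch, a $z$--$v$ switch, and the vertex $z$ together form a $u$--$v$ switch.
\item\label{S2} Let $(u,u_1,\dots,u_{2k})$ and $(v,v_1,\dots,v_{2k})$ be disjoint cycles of $G$. The vertices $u_i,v_i$, together with a $u_i$--$v_i$ switch for each $i$, form a $u$--$v$ switch.
\end{enumerate}
We say that $u$ and $v$ are \emph{$C$-linked} if for every set $F$ of at most $(\log n)^2/C$ vertices there is a $u$--$v$ switch of size at most $C\log n$ that avoids $F$. We say \emph{linked} if this holds with $C=O(1)$. Disjoint switches for boundedly many linked pairs can be chosen one after another. Thus, using \ref{S1} and \ref{S2} a bounded number of times affects only the constant $C$.

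The aim of this section is the following lemma.

\begin{lemma}\label{lem:linked}
Let $\eps,\delta>0$. Every $\eps$-Dirac subgraph $G$ contains a set $W$ of pairwise linked vertices with $|V(G)\setminus W|\le\delta n$.
\end{lemma}

We first pass to a well-behaved family of cycles. An \emph{arc} is a walk with $k+1$ vertices (a \emph{long} arc) or with $k$ vertices (a \emph{short} arc). For a family $\HH$ of cycles and a walk $a$, let $\deg_\HH(a)$ be the mass of the members that begin with $a$, divided by $\mu(\{a\})$. For a single vertex this equals $c_\HH(x,V)$.

\begin{lemma}\label{lem:family}
For every $\theta>0$ there are $\gamma,K>0$ such that every $G\subseteq\Gamma$ has a family $\HH$ of tame cycles, closed under rotation, with the following properties.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{Ha} The circuits of $G$ outside $\HH$ have mass at most $\theta$.
\item\label{Hb} If $a$ is a vertex or an arc, then $\deg_\HH(a)=0$ or $\deg_\HH(a)\ge\gamma$.
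\item\label{Hc} For such $a$ and any vertex $z$ outside $a$, the members containing $z$ contribute at most $n^{-1/(2\ell)}$ to $\deg_\HH(a)$.
\item\label{Hd} Let $X$ be a set of long arcs and $Y$ a set of short arcs, or vice versa. The members that consist of an arc in $X$ followed by an arc in $Y$ have mass at most $\mu(X)\mu(Y)+2K\xi\sqrt{\mu(X)\mu(Y)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $K\ge2$. Keep a cycle of $G$ if each of its rotations is tame and satisfies $P^j(v_0,v_j)\le Kh_j$ for $1\le j\le k$. Tameness gives the same inequality for $j=k+1$. For fixed $j\le k$, \eqref{eq:even} and Markov's inequality show that at most a $1/K$ fraction of the $k$-edge walks from any vertex violate it. By Lemmas~\ref{lem:open} and~\ref{lem:tame}, the circuits of $G$ that we do not keep have mass $O_k(1/K+\xi+1/d)$.

Next, as long as some vertex or arc $a$ has degree in $(0,\gamma)$, remove all members that begin with $a$, along with their rotations. The total mass removed is at most $3\ell\gamma$. Thus \ref{Ha} and \ref{Hb} hold if $K$ is large and $\gamma$ is small.

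For a vertex $a$, the contribution in \ref{Hc} is at most $4k/d$ by Lemma~\ref{lem:tame}(ii). For an arc $a$, suppose that $z$ comes $i$ steps after the end of $a$ and $j$ steps before its start. Then $1\le i,j\le k+1\le i+j$, and this position contributes at most
\[
nK^2h_ih_j\le K^2\Big(\frac3d+\frac{n\nu^{2k-2}}{d^2}\Big)\le\frac{5K^2}{\sqrt d}.
\]
Here we used $\nu^2d\ge1/2$ in the case $d\le n/2$. As $d\ge n^{2/\ell}$, this proves \ref{Hc}.

In \ref{Hd} we may assume by rotation that $X$ consists of long arcs. Let $d^kf(x)$ be the number of arcs in $X$ that start at $x$, and let $d^{k-1}g(y)$ be the number of arcs in $Y$ that end at $y$. Then $f$ and $g$ take values in $[0,1]$ and have averages $\mu(X)$ and $\mu(Y)$. Apply Lemma~\ref{lem:open} at each $x$, using only halves whose end $y$ satisfies $P^k(x,y)\le Kh_k$. The two vectors in that lemma then have squared norms at most $Kh_kf(x)$ and $Kh_k(Pg)(x)$. So the mass is at most
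\[
\frac1nf^TPg+\frac{K\xi}n\sum_x\sqrt{f(x)(Pg)(x)}\le\mu(X)\mu(Y)+(\nu+K\xi)\sqrt{\mu(X)\mu(Y)}.\qedhere
\]
\end{proof}

Write $V(\HH)$ for the set of vertices that lie in a member of $\HH$.

\begin{lemma}\label{lem:pigeon}
For every $\theta>0$ there are $M$ and $C$ such that, if $\HH$ is as in Lemma~\ref{lem:family}, then among any $M$ vertices of $V(\HH)$ some two are $C$-linked.
\end{lemma}
\begin{proof}
A \emph{ladder} is a sequence $a_0,\dots,a_t$ of pairwise disjoint arcs in which any two consecutive arcs form a member of $\HH$. Its \emph{interior} $I$ is the set of vertices of $a_1,\dots,a_{t-1}$. If $t$ is even, then both $I\cup a_0$ and $I\cup a_t$ have $C_\ell$-factors.

Let $\gamma^*=4^{-\ell}\gamma/2$, fix $M>(4/\gamma^*)^2$, and let $\gamma'=(4M)^{-\ell}\gamma/2$. Let $C$ be large in terms of $k$. Suppose that no two of $u_1,\dots,u_M\in V(\HH)$ are $C$-linked, and let $F$ be the union of sets that witness this. By \ref{Hb} and \ref{Hc}, there are disjoint members of $\HH$ starting at $u_1,\dots,u_M$ whose other vertices avoid $F$. Let $a^i$ be the long arc with which the $i$th member begins, and let $b^i$ be the short arc obtained from $a^i$ by deleting $u_i$. Let $F_0$ consist of $F$ and the vertices of all these arcs.

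Colour $V$ at random. There are two \emph{common} colours, each of probability $1/4$, and a \emph{private} colour of probability $1/(4M)$ for each of the $2M$ arcs $a^i,b^i$. By Lemma~\ref{lem:random}, we may assume the following for every arc of positive degree. Its completions in any given private colour contribute at least $\gamma'$ to its degree, and those in either common colour contribute at least $\gamma^*$.

Fix one of the $2M$ arcs. Let $X_t$ be the set of last arcs of ladders $a_0,\dots,a_t$ that start with it and in which $a_1,\dots,a_t$ have its private colour and avoid $F_0$. For each arc in $X_t$, fix one such ladder. If $t=O(\log n)$, then by \ref{Hc} the completions that meet $F_0$ or this ladder contribute only $o(1)$. So \ref{Hd} gives
\[
\frac{\gamma'}2\mu(X_t)\le\mu(X_t)\mu(X_{t+1})+2K\xi\sqrt{\mu(X_t)\mu(X_{t+1})},
\]
and hence
\begin{equation}\label{eq:grow}
\mu(X_{t+1})\ge\min\Big\{\frac{\gamma'}4,\ \Big(\frac{\gamma'}{8K\xi}\Big)^2\mu(X_t)\Big\}.
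\end{equation}
Since $\mu(X_0)\ge n^{-k-1}$, we have $\mu(X_t)\ge\gamma'/4$ for $t=\lceil(k+1)\log_2n\rceil$.

Now take one more step, again avoiding $F_0$. Use the first common colour for the ladders from the arcs $a^i$ and the second for those from the arcs $b^i$. Let $A_i$ and $B_i$ be the resulting sets of last arcs. By~\eqref{eq:grow} with $\gamma^*$ in place of $\gamma'$, they all have measure at least $\gamma^*/4$. By the choice of $M$, the sets $A_i\times B_i$ and $A_j\times B_j$ meet for some $i\ne j$.

Joining ladders at their common last arcs gives a ladder from $a^i$ to $a^j$ and a ladder from $b^i$ to $b^j$, each with $2t+2$ steps. The colours ensure that these are ladders and that their interiors $I$ and $I'$ are disjoint. Let $S=I\cup I'\cup b^i\cup b^j$. Then
\[
S\cup\{u_i\}=(I\cup a^i)\cup(I'\cup b^j)\quad\text{and}\quad S\cup\{u_j\}=(I\cup a^j)\cup(I'\cup b^i).
\]
So $S$ is a $u_i$--$u_j$ switch of size at most $C\log n$ that avoids $F$, a contradiction.
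\end{proof}

Lemma~\ref{lem:pigeon} divides most vertices into boundedly many linked classes. We merge them with another application of Lemma~\ref{lem:cancel}.

\begin{proof}[Proof of Lemma~\ref{lem:linked}]
We may assume that $\delta\le\eps/10$. Take $\HH$ from Lemma~\ref{lem:family} with $\theta=c_0\delta/4$. By Lemma~\ref{lem:rooted} and \ref{Ha}, we have $|V(G)\setminus V(\HH)|\le\delta n/2$. Let $M$ and $C$ be given by Lemma~\ref{lem:pigeon}.

Consider a set $S\subseteq V(\HH)$ of size at least $\delta n/2$. If some $u\in S$ fails to be $C$-linked to at least $|S|/3$ other vertices of $S$, replace $S$ by the set of these vertices. This can happen fewer than $M$ times. In the final set, any two vertices are $C$-linked to $\Omega(n)$ common vertices, and so they are linked by \ref{S1}. Repeating this, we obtain disjoint \emph{classes} $V_1,\dots,V_m$ of size at least $3^{-M}\delta n/2$, each consisting of pairwise linked vertices. Their union $W$ satisfies $|V(G)\setminus W|\le\delta n$, and $m=O(1)$. It remains to link $V_i$ to $V_j$ for $i\ne j$.

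Put $s_t=(1+\eps/10)|V_t|/n$. Call $v\in V(G)$ \emph{typical} if $\deg_\Gamma(v,V_t)\le s_td$ for all $t$ and $\deg_\Gamma(v,V(G)\setminus W)\le\eps d/5$. By~\eqref{eq:typical}, only $O(\nu^2n)$ vertices are not typical. The \emph{profile} of a typical vertex is the vector $\pi$ with entries $\deg_G(v,V_t)/d$, rounded down to multiples of $\eps/(10m)$. It satisfies
\begin{equation}\label{eq:profile}
\pi_t\le s_t\ \text{ for all $t$}\qquad\text{and}\qquad\sum_t\pi_t\ge\frac{k+1}\ell+\frac{7\eps}{10}.
\end{equation}
Divide the typical vertices of $W$ into $O(1)$ \emph{cells} according to class and profile.

We have $\sum_v\deg_G(v,V_i)\ge(\frac12+\eps)d|V_i|$. The vertices that are not typical or have $\deg_G(v,V_i)<\eps p|V_i|/10$ contribute at most $\eps d|V_i|/5$ to this sum. Every other vertex contributes at most $s_id$, so there are at least $(1+\eps)n/2$ other vertices. The same holds for $V_j$. Hence there is a set $S_0$ of at least $\eps n/2$ typical vertices of $W$, each with $\Omega(d)$ neighbours in both $V_i$ and $V_j$ in $G$.

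Choose cells $A$ and $B\subseteq V_i$ with $\Omega(nd)$ edges of $G$ from $S_0\cap A$ to $B$, and let $(A_1,B_1)$ be a core of this pair. Then choose a cell $B'\subseteq V_j$ that receives $\Omega(nd)$ edges of $G$ from $A_1$, and take a core of $(A_1,B')$. The two cores show that the walks $(v_1,\dots,v_{2k})$ of $G$ following either of the patterns
\[
(A,B,A,B,\dots,A,B)\qquad\text{and}\qquad(A,B',A,B,\dots,A,B)
\]
have measure $\Omega(1)$. These patterns differ only in the second position.

Let $\alpha$ be the profile of $A$, and let $\pi$ and $\pi'$ be the profiles of the last cells of the two patterns. Then
\[
\sum_t\big(\alpha_t+\min\{\pi_t,\pi'_t\}-s_t\big)\ge\eps.
\]
For $k\ge2$ this follows from~\eqref{eq:profile} because $\pi=\pi'$. For $k=1$ it follows from~\eqref{eq:profile} and $\min\{\pi_t,\pi_t'\}\ge\pi_t+\pi'_t-s_t$. Choose $t$ for which the summand is at least $\eps/m$. By Lemma~\ref{lem:cancel} with $Z=V_t$, each pattern extends to a set of circuits of $G$ of mass $\Omega(1)$ with $v_0\in V_t$.

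Let $u\in V_i$ and $v\in V_j$, and let $F$ be a set of at most $(\log n)^2$ vertices. The circuits through a given vertex have mass $O(1/n)$, and those that are not cycles have mass $O(\xi+1/d)$. So we can choose two disjoint cycles, one for each pattern, that avoid $F\cup\{u,v\}$. Their vertices in position $2$ are some $z\in V_i$ and $z'\in V_j$. In every other position their vertices lie in the same class. Now \ref{S2} gives a $z$--$z'$ switch. Since $u$ is linked to $z$ and $z'$ is linked to $v$, two applications of \ref{S1} show that $u$ and $v$ are linked.
\end{proof}

\section{The relative Corr\'adi--Hajnal theorem for odd cycles}\label{sec:main}

We now prove Theorem~\ref{thm:general}. We build absorbers, cover the vertices that lie outside a family given by Lemma~\ref{lem:family}, tile almost all of the rest, and absorb what remains.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
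By Lemma~\ref{lem:tame}(i), $c_G(x,V)\ge\eps$ for every $x\in V(G)$. Set
\[
\rho_0=\frac\eps{10\ell},\qquad\tau=\frac{\eps\rho_0^\ell}{40k},\qquad\rho=(\log n)^{-6k}.
\]
We use the operator $\partial$ of Lemma~\ref{lem:closure} with this $\tau$. Let $\HH$ and $\gamma$ be given by Lemma~\ref{lem:family} for $\theta=\eps\tau/(16k)$, and put $\gamma_1=\gamma\rho_0^\ell/2$. By \ref{Ha},
\begin{equation}\label{eq:outside}
|V(G)\setminus V(\HH)|\le\frac{\tau n}{16k}.
\end{equation}

Partition $V(G)$ at random into sets $R_0,\dots,R_{2k}$, $Z$, and $R_*$. Each vertex goes to each $R_j$ with probability $\rho_0$, to $Z$ with probability $\rho$, and otherwise to $R_*$. By Lemma~\ref{lem:random} and Chernoff's inequality, we may assume that $\rho n/2\le|Z|\le2\rho n$, that every $x\in V(G)$ satisfies
\begin{equation}\label{eq:R1}
c_G(x,R_j)\ge20k\tau\ \text{ for }j\in\{0,\dots,2k,*\},\qquad\deg_G(x,R_*)\ge\Big(\frac{k+1}\ell+\frac\eps2\Big)d,
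\end{equation}
and that every $x\in V(\HH)$ satisfies
\begin{equation}\label{eq:R2}
c_\HH(x,R_{2k})\ge\gamma_1,\qquad c_\HH(x,Z)\ge\gamma\rho^\ell/2.
\end{equation}

Split $Z$ into a sequence of \emph{blocks} of sizes between $2\ell$ and $4\ell$. Let $\TT$ be the family of $\ell$-sets that lie in the union of two consecutive blocks. Each vertex is in $O(1)$ members of $\TT$. An \emph{absorber} for $T\in\TT$ is a set $A_T\subseteq R_*$ such that both $G[A_T]$ and $G[A_T\cup T]$ have $C_\ell$-factors.

\begin{claim}\label{cl:absorb}
There are pairwise disjoint absorbers $A_T$, $T\in\TT$, each of size $O(\log n)$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:absorb}]
Let $|F|\le\tau n/4$. We first show that every $T\in\TT$ disjoint from $\partial F$ has an absorber of size $O(\log n)$ inside $R=R_*\setminus(F\cup\partial F)$.

By~\eqref{eq:avoid} and~\eqref{eq:R1}, every $x\in V(G)\setminus\partial F$ has $c_G(x,R)\ge16k\tau$, and $G[R]$ is $\eps/4$-Dirac. By Lemma~\ref{lem:linked}, there is a set $D_0$ of size at most $\tau n/4$ such that the vertices of $R\setminus D_0$ are pairwise linked by switches inside $R$. Let $D_{j+1}=\partial D_j$.

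Suppose that the vertices of $R\setminus D_j$ are pairwise linked by switches inside $R$. Every $x\in V(G)\setminus(\partial F\cup D_{j+1})$ has $c_G(x,R\setminus D_j)\ge12k\tau$. By~\eqref{eq:avoid}, any two such vertices lie on disjoint cycles whose other vertices are in $R\setminus D_j$ and avoid any given $(\log n)^2$ vertices. By \ref{S2}, they are linked by switches inside $R$. This applies in particular to the vertices of $R\setminus D_{j+1}$, so we can iterate. Since $D_{2k}=\emptyset$, any two vertices of $V(G)\setminus\partial F$ are linked by switches inside $R$.

Now take a cycle in $G[R]$ and pair its vertices with those of $T$. The cycle and disjoint switches for these $\ell$ pairs together form an absorber for $T$.

It remains to verify the condition of Lemma~\ref{lem:haxell}. Let $I\subseteq\TT$ be nonempty and let $|F|=O(|I|\log n)$, so that $|F|=O(\rho n\log n)$. If $\partial F\ne\emptyset$, then $p\le|F|/(\tau n)=O((\log n)^{1-6k})$, and hence $\nu\le p^{1/(2k-1)}\le(\log n)^{-2}$. In either case $|\partial F|=O(|I|/\log n)$. So some $T\in I$ is disjoint from $\partial F$, and this $T$ has an absorber that avoids $F$.
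\end{proof}

Let $A$ be the union of the absorbers. Note that $|A\cup Z|=o(n)$.

Next we cover $S_0=V(G)\setminus(V(\HH)\cup A\cup Z)$. Put $S_{j+1}=S_j\cap\partial S_j$, so that $S_{2k}=\emptyset$. For $j=2k-1,\dots,0$ in turn, we cover the vertices of $S_j\setminus S_{j+1}$ that are still uncovered by disjoint cycles whose other vertices lie in $R_j\setminus S_j$. Earlier steps have used only vertices of $S_{j+1}$ and of the sets $R_{j'}$ with $j'>j$, so $R_j\setminus S_j$ is untouched. To apply Lemma~\ref{lem:haxell}, let $I\subseteq S_j\setminus S_{j+1}$ be nonempty and let $|F|\le4k|I|$. By~\eqref{eq:outside}, $|F|\le\tau n/4$, so $|\partial F|<|I|$. Any $x\in I\setminus\partial F$ also lies outside $\partial S_j$, and therefore
\[
c_G\big(x,R_j\setminus(S_j\cup F)\big)\ge20k\tau-8k\tau>0.
\]
So the required cycles exist.

Let $U$ be the set of vertices of $G$ outside $A\cup Z$ and outside these cycles. Then
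\[
R_{2k}\cap V(\HH)\subseteq U\subseteq V(\HH)\qquad\text{and}\qquad|U|\ge(1-\eps/5)n.
\]
By~\eqref{eq:R2}, $c_\HH(x,U)\ge\gamma_1$ for all $x\in U$.

\begin{claim}\label{cl:almost}
For some $b=b(k)>0$, there are disjoint cycles in $G[U]$ that cover all but at most $n^{1-b}$ vertices of $U$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:almost}]
Let $\kappa=\eps/4$, and let $s>0$ be small in terms of $k$, $\eps$, and $\gamma_1$. Take $\beta$ from Lemma~\ref{lem:space}, and take $\HH'$ from Lemma~\ref{lem:family} with $\theta=\beta/2$. Let $\mathcal C$ be the set of members of $\HH\cup\HH'$ inside $U$. For $f\colon U\to\RR$, write $f(e)=\sum_{v\in e}f(v)$ and
\[
\Phi(f)=\frac n{d^\ell}\sum_{e\in\mathcal C}f(e)_+,
\]
where $y_+=\max\{y,0\}$ and $y_-=\max\{-y,0\}$. With $\Lambda=2/\gamma_1+2/\beta$, we shall show that
\begin{equation}\label{eq:dual}
\sum_{v\in U}f(v)\le\Lambda\Phi(f)\qquad\text{for all }f\colon U\to\RR.
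\end{equation}
By the separating hyperplane theorem, \eqref{eq:dual} implies that there are weights in $[0,\Lambda n/d^\ell]$ on $\mathcal C$ with total $1$ at every vertex of $U$. By \ref{Hc}, the total at any pair is $O(n^{-1/(2\ell)})$. The claim then follows from Lemma~\ref{lem:nibble}.

We first show that every $g\colon U\to\RR$ that is positive on at most $sn$ vertices satisfies
\begin{equation}\label{eq:peak}
\sum_Ug_+-\kappa\sum_Ug_-\le\frac2{\gamma_1}\Phi(g).
\end{equation}
For $t>0$, let $X_t=\{g>\ell t\}$ and $F_t=\{g<-t\}$, and put $N_t=\sum_{x\in X_t}c_\HH(x,U\setminus F_t)$. Then
\[
N_t\ge\frac{\gamma_1}2\Big(|X_t|-\frac\kappa\ell|F_t|\Big).
\]
This is trivial if the right-hand side is not positive. Otherwise $|X_t\cup F_t|\le2\ell|X_t|/\kappa\le2\ell sn/\kappa$, and \eqref{eq:avoid} and~\eqref{eq:small} give $N_t\ge\gamma_1|X_t|/2$ by the choice of $s$. A cycle $e$ that starts at $x$ is counted by $N_t$ only if $\max_{v\in e}g(v)_-\le t<g(x)/\ell$. These values of $t$ form an interval of length at most $g(e)_+/\ell$. Integrating over $t$ gives~\eqref{eq:peak}.

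Now let $f$ be arbitrary, and order $U$ by decreasing value of $f$. Let $Y_1\subseteq Y_2\subseteq Y_3$ be the initial segments of sizes
\[
\lceil sn\rceil,\qquad\Big\lceil\Big(\frac k\ell-\frac\eps2\Big)n\Big\rceil,\qquad\Big\lceil\Big(\frac{2k}\ell-\frac\eps2\Big)n\Big\rceil,
\]
and let $y_i$ be the least value of $f$ on $Y_i$. If $y_1\le0$, then \eqref{eq:peak} with $g=f$ implies~\eqref{eq:dual}. Otherwise, apply~\eqref{eq:peak} to $g=f-y_1$, for which $\Phi(g)\le\Phi(f)$. We have $|U\setminus Y_2|\ge(\frac{k+1}\ell+\kappa)n$ and $|U\setminus Y_3|\ge(\frac1\ell+\kappa)n$. Hence
\begin{align*}
(1-\kappa)\sum_Ug_-&\ge(1-\kappa)\big((y_1-y_2)|U\setminus Y_2|+(y_2-y_3)|U\setminus Y_3|\big)\\
&\ge\frac{|U|}\ell\big((k+1)(y_1-y_2)+(y_2-y_3)\big),
\end{align*}
and therefore
\[
\sum_Uf=y_1|U|+\sum_Ug_+-\sum_Ug_-\le\frac2{\gamma_1}\Phi(f)+\frac{|U|}\ell(ky_1+ky_2+y_3).
\]
By Lemma~\ref{lem:space}, the members of $\HH'$ in $Y_3\times(Y_1\times Y_2)^k$ have mass at least $\beta/2$. Each of them satisfies $f(e)\ge ky_1+ky_2+y_3$. So $\Phi(f)\ge\frac\beta2n(ky_1+ky_2+y_3)_+$, and \eqref{eq:dual} follows.
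\end{proof}

Let $L\subseteq U$ be the set left uncovered by Claim~\ref{cl:almost}. We cover each vertex of $L$ by a cycle whose other vertices lie in $Z$, in such a way that no block meets two of these cycles. For this we apply Lemma~\ref{lem:haxell} with the blocks as the ground set. Let $I\subseteq L$ be nonempty and let $F$ be a union of at most $4k|I|$ blocks. Then $|I\cup F|=O(|I|)=O(n^{1-b})$. By \eqref{eq:avoid}, \eqref{eq:small}, and~\eqref{eq:R2},
\[
\sum_{x\in I}c_\HH(x,Z\setminus F)\ge\Big(\frac{\gamma\rho^\ell}2-O\big(n^{-b/(2k)}\big)\Big)|I|>0,
\]
as required.

The vertices still uncovered are those of $A$ and of a set $Z'\subseteq Z$ that contains at least $\ell$ vertices of every block. Since $\ell$ divides both $|A|$ and the order of $G$, it divides $|Z'|$. List $Z'$ block by block and cut the list into consecutive $\ell$-sets. Each of these belongs to $\TT$. For each such set $T$ take a $C_\ell$-factor of $G[A_T\cup T]$, and for every other $T\in\TT$ take a $C_\ell$-factor of $G[A_T]$. This completes a $C_\ell$-factor of $G$.
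\end{proof}

\end{document}
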